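\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\on}{\operatorname}

\begin{document}
\title[Novikov's theorem in dimension five]{An explicit counterexample to Novikov's theorem in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By Novikov's theorem, a taut foliation of a closed three-manifold has
  $\pi_1$-injective leaves and no contractible transverse loops.
  Venugopalan showed that both statements fail for strong symplectic
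  foliations in dimension five. We give a short and elementary proof of
  this result. Our manifold is $\Sigma \times \Sigma \times \bS^1$,
  where $\Sigma$ is a surface of genus two. The foliation, the closed
  two-form and the two offending loops are all given by formulas.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Novikov's theorem in dimension three}
A codimension one foliation is {\em taut} if each point lies on a loop
transverse to the leaves. In dimension three, tautness ties the
foliation to the fundamental group of the ambient manifold.

\begin{proposition}\label{prop:nov} {\rm(Novikov \cite{Nov})}
  Let $\F$ be a smooth co-oriented taut foliation of a closed oriented
  three-manifold $X$. Then
  \begin{enumerate}
  \item the fundamental group of each leaf injects into $\pi_1(X)$, and
  \item no loop transverse to $\F$ is contractible in $X$.
  \end{enumerate}
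\end{proposition}

\subsection{The question in higher dimensions}
From dimension four onwards, taut foliations are flexible, by work of
Meigniez \cite{Mei}. A more restrictive class was studied by
Mart\'inez Torres \cite{MT}. A two-form $\om$ on a manifold with a
codimension one foliation is {\em strong symplectic} if it is closed
and is non-degenerate on every leaf. For oriented foliations of closed
oriented three-manifolds, such a form exists precisely when the
foliation is taut \cite{Sul}. One might therefore hope that
Proposition \ref{prop:nov} holds in every odd dimension when a strong
symplectic form is present. Venugopalan \cite[Theorem 1]{Ven} proved
that it does not, and our purpose is to give a simpler proof of that
theorem.

\begin{theorem}\label{thm:main}
  There is a closed five-manifold $X$, carrying a smooth codimension one
  foliation $\F$ and a strong symplectic form $\om$, such that
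  \begin{enumerate}
  \item \label{part1} for some leaf $L$, the map $\pi_1(L) \to \pi_1(X)$
    has non-trivial kernel, and
  \item \label{part2} some loop transverse to $\F$ is contractible in $X$.
  \end{enumerate}
  One can take $L$ to be compact and
  $X=\Sigma \times \Sigma \times \bS^1$, where $\Sigma$ is the closed
  oriented surface of genus two.
\end{theorem}

The proof in \cite{Ven}, which is the only earlier one we know of, has
four steps. A symplectic form is built near a singular fiber of a
Lefschetz fibration. The Thurston--Gompf construction \cite{Thu, Gom}
is extended to Lefschetz fibrations over a foliated base. Such a
fibration is assembled over a foliated three-torus from monodromy
data, which gives \eqref{part1}. Finally a compact leaf is thickened
and a cut and shear surgery is performed, which gives \eqref{part2}.

We replace these steps by the pair of formulas \eqref{eq:forms}. The
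symplectic condition comes down to one wedge product, and the two
loops are concentric circles in one disk. Beyond the Euler
characteristic of a branched cover, which identifies the genus of
$\Sigma$, the proof uses only the calculus of differential forms.

Strong symplectic foliations do retain some rigidity: Gironella,
Niederkr\"uger and Toussaint \cite{GNT} show that they have no
non-trivial Lagrangian vanishing cycles. It is conjectured in
\cite{Ven} that they do not exist on closed simply connected
manifolds. Our example has no bearing on that conjecture.

The surface $\Sigma$ is constructed in Section \ref{sec2}, and Theorem
\ref{thm:main} is proved in Section \ref{sec3}.

\subsection{Acknowledgement of earlier ideas}
The underlying mechanism is Venugopalan's: a vanishing cycle stays
essential in a compact leaf, and becomes a transversal once holonomy
is introduced along it. The term $h(s)\eta$ in \eqref{eq:forms} plays
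the role of the surgery in \cite{Ven}. The term $f(s)\,dt$ is the
classical device of making leaves spiral onto a compact leaf, which
Mitsumatsu \cite{Mit1}, \cite[Construction 5.4]{Mit2} has used for
leafwise symplectic foliations. The idea of multiplying branched
double covers of a torus and adding their projections is taken from
Dimca, Papadima and Suciu \cite[Section 4]{DPS}, who used it to study
projective groups, following Bestvina and Brady \cite{BB}. No result
from these papers is needed below.

\section{A branched cover of the torus}\label{sec2}
The example is built from a surface carrying three functions. We write
$\bS^1=\R/2\pi\Z$, and we use real numbers and intervals to denote
their images in $\bS^1$.

\begin{lemma}\label{lem:surface} {\rm(The surface)}
  There is a closed surface $\Sigma$ of genus two with an area form
  $\sigma$, smooth functions $x,y:\Sigma \to \bS^1$ and
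  $u:\Sigma \to \R$, and a smooth arc $c:[-2,2] \to \Sigma$, such that
  \begin{enumerate}
  \item[(a)] $dx \wedge dy=J\sigma$ for a function $J \geq 0$,
  \item[(b)] $J>0$ and $u \neq 0$ at every point where $x \notin [-1,0]$, and
  \item[(c)] $x(c(a))=a^2$ and $u(c(a))=a$ for all $a \in [-2,2]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose a smooth function $\phi:\bS^1 \to (-2,\infty)$ such that
  $\phi(x)=x$ for $x \in [0,4]$, and whose only zeros are simple zeros
  at $-1$ and $0$. In particular $\phi>0$ outside $[-1,0]$. Define
  \[
    F(x,y):=\phi(x)+1-e^{iy}, \qquad
    \Sigma:=\{(x,y,w) \in \bT^2 \times \C : w^2=F(x,y)\}.
  \]
  The zeros of $F$ are $(-1,0)$ and $(0,0)$, and at both of them
  $dF=\phi'(x)\,dx-i\,dy$ is an isomorphism onto $\C$. So $\Sigma$ is a
  smooth closed surface, and $(x,y):\Sigma \to \bT^2$ is a double cover
  branched at the two points where $w=0$. Hence $\Sigma$ is connected
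  and $\chi(\Sigma)=-2$. The form $dx \wedge dy$ orients the complement
  of these two points. This orientation extends to $\Sigma$, because a
  punctured disk is connected. Let $\sigma$ be any positive area form.
  Then (a) holds, and $J>0$ wherever $w \neq 0$.

  Put $u:=\on{Re} w$. If $x \notin [-1,0]$, then
  $u^2 \geq \on{Re}(w^2) \geq \phi(x)>0$, which gives (b). Finally
  $F(a^2,0)=a^2$ for $|a| \leq 2$, so the arc $c(a):=(a^2,0,a)$ lies in
  $\Sigma$ and satisfies (c).
\end{proof}

\begin{remark} {\rm(A picture of $\Sigma$)}
  The surface consists of two copies of $\bT^2$, slit along
  $[-1,0] \times \{0\}$ and glued crosswise. The function $u$ is
  positive on one copy and negative on the other. The arc $c$ passes
  from one copy to the other through an end of the slit.
\end{remark}

\section{The example}\label{sec3}
Let $X:=\Sigma \times \Sigma \times \bS^1$, and let $t$ be the
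coordinate on the last factor. A subscript $1$ or $2$ denotes the
pullback of a function or form from the first or second copy of
$\Sigma$. Define
\[
  s:=x_1+x_2 : X \to \bS^1.
\]
If $s \notin [-2,0]$, then at least one of $x_1$, $x_2$ lies outside
$[-1,0]$. By parts (a) and (b) of Lemma \ref{lem:surface},
\begin{equation}\label{eq:key}
  J_1+J_2>0 \quad \text{and} \quad u_1+iu_2 \neq 0
  \qquad \text{on } U:=\{s \notin [-2,0]\}.
\end{equation}
We therefore have a smooth closed one-form
\[
  \eta:=d\arg(u_1+iu_2) \in \Omega^1(U).
\]

The arcs $(-3,1)$ and $(1,3)$ are disjoint in $\bS^1$. Choose smooth
functions $f,h:\bS^1 \to [0,\infty)$ such that
\begin{itemize}
\item $f$ has compact support in $(-3,1)$, and $f>0$ on $[-2,0]$,
\item $h$ has compact support in $(1,3)$, and $h(2)=1$.
\end{itemize}
The form $h(s)\eta$ has compact support in $U$, and we extend it by
zero to $X$. For $\eps \geq 0$, set
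\begin{equation}\label{eq:forms}
  \begin{aligned}
    \alpha_\eps&:=ds+f(s)\,dt+\eps\, h(s)\,\eta,\\
    \om&:=\sigma_1+\sigma_2+(dy_1+dy_2) \wedge dt.
  \end{aligned}
\end{equation}

\begin{proposition}\label{prop:fol}
  For all sufficiently small $\eps$, the kernel of $\alpha_\eps$ is
  tangent to a smooth codimension one foliation of $X$, for which $\om$
  is a strong symplectic form.
\end{proposition}

\begin{proof}
  The form $\om$ is closed. Since $f$ and $h$ have disjoint supports,
  near each point of $X$ we can write $\alpha_\eps=ds+g(s)\beta$ with
  $\beta$ closed: take $(g,\beta)$ to be $(f,dt)$ or $(\eps h,\eta)$.
  Then $d\alpha_\eps=g'(s)\,ds \wedge \beta$, and so
  $\alpha_\eps \wedge d\alpha_\eps=0$.

  It remains to show that $\alpha_\eps \wedge \om^2$ is a volume form,
  for this says that $\alpha_\eps$ has no zeros and that $\om$ is
  non-degenerate on its kernel. A form of degree greater than two on
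  $\Sigma$ vanishes, so
  \[
    \tfrac12\,\om^2=\sigma_1 \wedge \sigma_2
    +(\sigma_2 \wedge dy_1+\sigma_1 \wedge dy_2) \wedge dt.
  \]
  Multiplying by $\alpha_0=dx_1+dx_2+f(s)\,dt$ gives
  \[
    \tfrac12\,\alpha_0 \wedge \om^2
    =\bigl(J_1+J_2+f(s)\bigr)\,\sigma_1 \wedge \sigma_2 \wedge dt.
  \]
  All three terms in the coefficient are non-negative. On $U$ we have
  $J_1+J_2>0$ by \eqref{eq:key}, and outside $U$ we have $f(s)>0$. Thus
  $\alpha_0 \wedge \om^2$ is a volume form. As $X$ is compact, the same
  is true of $\alpha_\eps \wedge \om^2$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Fix $\eps>0$ as in Proposition \ref{prop:fol}, and let $\F$ be the
  foliation defined by $\alpha_\eps$. For $r=1,2$, consider the loop
  \[
    \gamma_r(\theta):=\bigl(c(\sqrt r \cos\theta),\,
    c(\sqrt r \sin\theta),\,0\bigr), \qquad \theta \in \bS^1.
  \]
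  Both loops are contractible in $X$, because they factor through the
  map $(a,b) \mapsto (c(a),c(b),0)$ on the square $[-2,2]^2$. By Lemma
  \ref{lem:surface}(c), along $\gamma_r$ we have
  \[
    s=r, \qquad t=0, \qquad u_1+iu_2=\sqrt r\,e^{i\theta}.
  \]
  In particular $\gamma_r$ lies in $U$, and $\gamma_r^*\eta=d\theta$.

  Both $f$ and $h$ vanish near $1$, so $\alpha_\eps=ds$ near the level
  set $\{s=1\}$. The component $L$ of this level set that contains
  $\gamma_1$ is therefore a compact leaf. Since $L \subset U$, the form
  $\eta$ restricts to a closed form on $L$, and
  $\int_{\gamma_1}\eta=2\pi$. Hence $\gamma_1$ is not contractible in
  $L$, which proves \eqref{part1}.

  Since $h(2)=1$, we have $\gamma_2^*\alpha_\eps=\eps\,d\theta$, which
  vanishes nowhere. Hence $\gamma_2$ is transverse to $\F$, which proves
  \eqref{part2}.
\end{proof}

\begin{remark} {\rm(Higher dimensions)}
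  Let $(N,\om_N)$ be a closed connected symplectic manifold. The form
  $\om+\om_N$ is strong symplectic for the pullback of $\F$ to
  $X \times N$, and the loops $\gamma_r \times \{\mathrm{point}\}$ keep
  the properties proved above. So both parts of Proposition
  \ref{prop:nov} fail for strong symplectic foliations in every odd
  dimension greater than three.
\end{remark}

\end{document}
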